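\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1.5in,right=1.5in,bottom=1in,top=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Nilp}{\mathrm{Nilp}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\newtheorem*{theoremA*}{Theorem A}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\huge\textbf{The $\GL_4$ Rapoport-Zink Space\\[2mm] via Subgroups of $\alpha_p\times\alpha_p$}}
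\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{minipage}[c]{5in}
ABSTRACT: We give a short proof of Fox's theorem on the components, intersections and Ekedahl-Oort strata of the $\GL_4$ Rapoport-Zink space. Each irreducible component is identified, as a functor, with the projective line of subgroups of order $p$ in $\alpha_p\times\alpha_p$. The rest of the theorem, including the parametrization by vertex lattices, then follows from linear algebra.
\end{minipage}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Fox \cite{Fox}. From the theory of Rapoport-Zink spaces we need only representability and the fact that being an isogeny is a closed condition. Dieudonn\'e theory is used only over algebraically closed fields.

Fix a supersingular $p$-divisible group $\G$ of height 4 and dimension 2 over an algebraically closed field $k$ of characteristic $p$. The $\GL_4$ Rapoport-Zink space $\cN$ is the formal scheme over $W(k)$ classifying $p$-divisible groups $G$ together with a quasi-isogeny $\rho$ to $\G$ modulo $p$. Write $\cN_i$ for the locus where $\rho$ has height $i$, and use the subscript $red$ for underlying reduced schemes.

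\begin{theoremA*}[Fox]
Let $p$ be odd.
\begin{enumerate}
\item We have $\cN=\bigsqcup_{i\in\Z}\cN_i$, and the formal $W(k)$-schemes $\cN_i$ are isomorphic to one another.
\item The scheme $\cN_{0,red}$ is connected.
\item The map $\Lambda\mapsto\cN_\Lambda$ is a bijection from the vertex lattices of type 4 in $\V^\Phi$ to the irreducible components of $\cN_{0,red}$. Every component is isomorphic to $\PP^1_k$.
\item Two distinct components meet in at most one point. There are $p^2+1$ intersection points on each component, and $p^2+1$ components through each intersection point. A point is an intersection point if and only if it is superspecial, and $\Lambda\mapsto\cN_\Lambda$ is a bijection from the vertex lattices of type 2 to these points.
\item The Ekedahl-Oort strata of $\cN_{red}$ are the superspecial locus and its complement.
\end{enumerate}
\end{theoremA*}

(The six-dimensional quadratic space $\V^\Phi$ over $\Q_p$, its vertex lattices, and the subschemes $\cN_\Lambda$ are defined in Section \ref{Vertex}.) Fox deduces from this theorem descriptions of the $\GU(2,2)$ Rapoport-Zink space and supersingular locus at a split prime. We do not repeat those deductions.

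The proof in \cite{Fox} follows Howard-Pappas \cite{GU22} in passing to an orthogonal group by an exceptional isomorphism. It takes connectedness from Viehmann \cite{Viehmann}, and obtains the Ekedahl-Oort strata from Kraft's classification and Oort's theorem on minimal $p$-divisible groups \cite{Min}. The simplest earlier treatment that we know, and the closest to ours, is that of Wang \cite[Section 2]{Wang}, which is modelled on the group-theoretic work of G\"ortz-He \cite{GH}. Wang avoids the exceptional isomorphism by indexing the components by superspecial lattices. He does not compare these with the vertex lattices in $\V^\Phi$, or classify the groups $G[p]$. In both \cite{Fox} and \cite{Wang}, a component is identified with $\PP^1$ in four steps: its points over imperfect fields are computed with Zink's windows, it is shown to be projective by a boundedness theorem of Rapoport-Zink, a morphism out of it is built from the Grothendieck-Messing crystal, and Zariski's main theorem is applied.

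We need none of these four steps. A component is cut out by asking that an isogeny $G'\to G''$ of fixed superspecial groups, with kernel $\alpha_p\times\alpha_p$, factor through $G$. This is Wang's condition, but we impose it before passing to the reduced scheme. Over any base of characteristic $p$, such a $G$ is then the same thing as a subgroup of order $p$ in $\alpha_p\times\alpha_p$, that is, a point of $\PP^1$. Connectedness and the Ekedahl-Oort strata are each proved directly in a paragraph or two. The vertex lattices are recovered without the exceptional isomorphism, by observing that a hyperbolic plane in $\V^\Phi$ splits the isocrystal of $\G$ into two simple summands. The argument also shows that components have reduced intersection, for which \cite{Fox} appeals to Li-Zhu \cite{LZ}.

The ingredients are classical, and our contribution is the short route through them. The line of quotients of a superspecial abelian surface by $\alpha_p$ is due to Oort \cite{Oort} and Moret-Bailly \cite{MB}, and is central to Katsura-Oort \cite{KO} and Li-Oort \cite{LO}. Its resemblance to the components of $\cN_{red}$ is noted in a remark in \cite{Wang}, where it is credited to the referee. Lemma \ref{generic} is known, and Wang derives it from Norman-Oort \cite{NO}. The connectedness argument is a form of the usual one for the tree of lattices \cite{Serre}, and splitting hyperbolic planes off a vertex lattice is a standard device (compare \cite[Section 5.1]{GSpin}). The proof of Proposition \ref{heights} and the coordinates on $\V^\Phi$ are essentially those of \cite{Fox}. All of these are proved below.

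\subsection{Notation}

We write $W=W(k)$, $W_\Q=W[1/p]$, and $\sigma$ for the Frobenius of $W$. We put $\Z_{p^2}=W(\F_{p^2})$ and $\Q_{p^2}=\Z_{p^2}[1/p]$. For $W$-lattices, $A\subset^1B$ denotes an inclusion of colength one, and $\langle\cdots\rangle$ denotes a $W$-span. The hypothesis that $p$ is odd is used only in Section \ref{Vertex}.

\section{From the Rapoport-Zink Space to Superspecial Lattices}

In this section we list the standard results that we use, and then determine how a Dieudonn\'e lattice can lie inside a superspecial lattice with colength one.

\subsection{Rapoport-Zink Spaces}\label{defRZ}

Let $\Nilp_W$ be the category of $W$-schemes $S$ on which $p$ is locally nilpotent, and put $S_0=S\otimes_Wk$. Then $\cN(S)$ is the set of isomorphism classes of pairs $(G,\rho)$, with $G$ a $p$-divisible group over $S$ and $\rho:G_{S_0}\to\G_{S_0}$ a quasi-isogeny. We use two results of Rapoport and Zink.
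\begin{itemize}
\item The functor $\cN$ is a formal scheme, locally formally of finite type over $W$ \cite[Theorem 2.16]{RZ}. In particular, $\cN_{red}$ is locally of finite type over $k$.
\item If $f$ is a quasi-isogeny of $p$-divisible groups over $S\in\Nilp_W$, then the condition on $T\to S$ that $f_T$ be an isogeny is represented by a closed subscheme of $S$ \cite[Proposition 2.9]{RZ}.
\end{itemize}
Recall also that the height of a quasi-isogeny is locally constant and additive, and that the quotient of a $p$-divisible group by a finite locally free subgroup is $p$-divisible.

\subsection{Dieudonn\'e Lattices}

Let $\M$ be the covariant Dieudonn\'e module of $\G$, and let $\N=\M[1/p]$, with its operators $F$ and $V=pF^{-1}$. The \emph{height} of a $W$-lattice $A\subset\N$ is defined by $\ext4A=p^{\hgt(A)}\ext4\M$. A \emph{Dieudonn\'e lattice} is a lattice stable under $F$ and $V$. We use the following classical facts (see \cite{Demazure} for Dieudonn\'e theory and isocrystals).
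\begin{itemize}
\item Dieudonn\'e lattices $A$ of height $i$ correspond bijectively to points $(G_A,\rho_A)$ of $\cN_i(k)$. The quasi-isogeny $\rho_B^{-1}\rho_A:G_A\to G_B$ is an isogeny if and only if $A\subset B$, and its kernel then has Dieudonn\'e module $B/A$. This identifies the ordered set of Dieudonn\'e lattices containing $A$ with that of finite subgroup schemes of $G_A$.
\item (Dieudonn\'e-Manin.) Every $F$-stable subspace of $\N$ is a direct sum of planes having a basis $e,Fe$ with $F^2e=pe$.
\item (Dieudonn\'e, Lang.) A finite free $W$-module with a bijective $\sigma^2$-linear endomorphism has a basis of fixed vectors.
\end{itemize}

By the second fact, $\N$ has a basis with
$$Fe_1=e_2,\qquad Fe_2=pe_1,\qquad Fe_3=e_4,\qquad Fe_4=pe_3.$$
Any such basis will be called \emph{standard}. The operator $\tau=V^{-1}F=p^{-1}F^2$ acts by $\sigma^2$ on the coordinates in a standard basis. Such a basis also shows that
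$$\hgt(FA)=\hgt(VA)=\hgt(A)+2$$
for every lattice $A$, and that $F$ and $V$ are topologically nilpotent. They are therefore nilpotent on the quotient of any two nested Dieudonn\'e lattices. In particular, for Dieudonn\'e lattices $A$ and $B$,
\begin{equation}\label{nil}
A\subset^1B\quad\Longrightarrow\quad FB+VB\subset A.
\end{equation}

\begin{proposition}\label{heights}
We have $\cN=\bigsqcup_i\cN_i$, and $\cN_i\cong\cN_0$ for all $i$.
\end{proposition}

\begin{proof}
The first claim holds because the height is locally constant. The linear map $(e_1,e_2,e_3,e_4)\mapsto(e_2,pe_1,e_3,e_4)$ commutes with $F$, so it defines a quasi-isogeny $\varphi$ of $\G$, of height 1. Then $(G,\rho)\mapsto(G,\varphi^i\rho)$ is an isomorphism $\cN_0\to\cN_i$.
\end{proof}

\subsection{Superspecial Lattices}

\begin{definition}
A Dieudonn\'e lattice $L$ is \emph{superspecial} if $FL=VL$, or equivalently $\tau L=L$. We write $\mathcal{S}_i$ for the set of superspecial lattices of height $i$.
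\end{definition}

Sums of superspecial lattices are superspecial, and $F$ maps $\mathcal S_i$ bijectively to $\mathcal S_{i+2}$.

\begin{lemma}\label{standard}
A lattice is superspecial if and only if it is spanned by a standard basis.
\end{lemma}

\begin{proof}
The span of a standard basis is clearly superspecial. A superspecial lattice $L$ is spanned by $\tau$-fixed vectors, so two such vectors $e_1,e_3$ lift a basis of $L/FL$. Then $Fe_1,Fe_3$ lift a basis of $FL/F^2L=FL/pL$, and $e_1,Fe_1,e_3,Fe_3$ is a standard basis spanning $L$.
\end{proof}

The Dieudonn\'e module of a supersingular elliptic curve is $\langle e,Fe\rangle$ with $F^2e=pe$. So $L$ is superspecial exactly when $G_L$ is the $p$-divisible group of a product of supersingular elliptic curves, that is, when it is a superspecial point. Moreover, every standard basis lies in the $\Q_{p^2}$-span of a fixed one. Hence \emph{the sets $\mathcal S_i$ do not change when $k$ is replaced by a larger algebraically closed field}.

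\begin{lemma}\label{pencil}
Let $L$ be a superspecial lattice.
\begin{enumerate}
\item A Dieudonn\'e lattice $M$ satisfies $M\subset^1L$ if and only if $FL\subset^1M$.
\item Exactly $p^2+1$ superspecial lattices $M$ satisfy $M\subset^1L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{nil}, $M\subset^1L$ implies $FL\subset M$, and $FL\subset^1M$ implies $FM\subset FL$. This proves (1). Every lattice $M$ between $FL$ and $L$ is a Dieudonn\'e lattice, since $FM+VM\subset FL\subset M$. The lattices in (2) therefore correspond to the $\tau$-stable lines in $L/FL$. In the basis $e_1,e_3$ of Lemma \ref{standard}, these are the points of $\PP^1(\F_{p^2})$.
\end{proof}

\begin{lemma}\label{generic}
Let $M$ be a Dieudonn\'e lattice that is not superspecial, and put $P=FM+VM$ and $Q=FM\cap VM$. Then $P\subset^1M$ and $FP=VP=Q$. There is exactly one superspecial lattice $L$ with $M\subset^1L$, namely $F^{-1}P$.
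\end{lemma}

\begin{proof}
The operator $F$ is nilpotent on the two-dimensional space $M/VM$, so $P\neq M$ and $F^2M\subset VM$. Symmetrically, $V^2M\subset FM$. Since $FM$ and $VM$ are distinct and have colength 2 in $M$, the lattice $P$ has colength 1 and $Q$ has colength 3. The lattices $FP=F^2M+pM$ and $VP=V^2M+pM$ lie in $Q$ and also have colength 3 in $M$, so both equal $Q$.

Thus $P$ is superspecial, and $M\subset^1F^{-1}P$. If $M\subset^1L$ with $L$ superspecial, then $P\subset FL+VL=FL$, and equality holds by comparing heights.
\end{proof}

\section{From Superspecial Lattices to Projective Lines}

We now attach a projective line to each $L\in\mathcal S_{-1}$, and prove all the geometric assertions of Theorem A, with superspecial lattices in place of vertex lattices. An arrow between the $p$-divisible groups of two points of $\cN$ will always denote the quasi-isogeny compatible with their maps to $\G$.

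\subsection{The Line Attached to a Lattice}

\begin{definition}
For $L\in\mathcal S_{-1}$ and any $k$-scheme $S$, let $\cN_L(S)$ be the set of $(G,\rho)\in\cN_0(S)$ for which both arrows in
$$(G_{FL})_S\longrightarrow G\longrightarrow(G_L)_S$$
are isogenies.
\end{definition}

By Lemma \ref{pencil}(1), the $k$-points of $\cN_L$ are the Dieudonn\'e lattices $M\subset^1L$.

\begin{proposition}\label{line}
The functor $\cN_L$ is a closed subscheme of $\cN_{0,red}$, isomorphic to $\PP^1_k$.
\end{proposition}

This rests on the following elementary lemma.

\begin{lemma}\label{alpha}
The functor sending a $k$-scheme $S$ to the set of finite locally free subgroups of order $p$ in $(\alpha_p\times\alpha_p)_S$ is represented by $\PP^1_k$.
\end{lemma}

\begin{proof}
View a point of $\PP^1(S)$ as a line $\ell\subset\mathbb G_{a,S}^2$, given locally by an equation $y=tx$ or $x=ty$. Its intersection with $\alpha_p\times\alpha_p$ is locally isomorphic to $\alpha_p$, and we recover $\ell$ as the Lie algebra of this subgroup. It remains to show that every $H$ of order $p$ arises in this way locally on $S$.

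Let $s\in S$. The kernels of the two projections $H_s\to\alpha_p$ have order dividing $p$ and intersect trivially, so one of them, say the first, is trivial. The map $\cO_S[x]/(x^p)\to\cO_H$ of locally free modules of rank $p$ is then bijective at $s$, and hence near $s$. There $H$ is the graph of an endomorphism of $\alpha_p$. Such an endomorphism is an additive polynomial of degree less than $p$, so $H$ is given by $y=tx$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{line}]
The kernel $K$ of $G_{FL}\to G_L$ has Dieudonn\'e module $L/FL$, which has length 2 and is killed by $F$ and $V$. So $K\cong\alpha_p\times\alpha_p$.

If $(G,\rho)\in\cN_L(S)$, then the isogeny $(G_{FL})_S\to G$ has height 1, so its kernel $H$ is a finite locally free subgroup of order $p$ in $K_S$. Conversely, given such an $H$, the isogeny $(G_{FL})_S\to(G_L)_S$ factors into two isogenies through $G=(G_{FL})_S/H$. With the quasi-isogeny induced by $\rho_{FL}$, this $G$ is a point of $\cN_L(S)$. The two constructions are mutually inverse and functorial in $S$, so $\cN_L\cong\PP^1_k$ by Lemma \ref{alpha}.

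Finally, $\cN_L$ is a closed subfunctor of $\cN_0$ by Section \ref{defRZ}. Being a reduced scheme, it is a closed subscheme of $\cN_{0,red}$.
\end{proof}

\subsection{Intersection Behavior}

\begin{proposition}\label{incidence}
The lines $\cN_L$, for $L\in\mathcal S_{-1}$, have the following properties.
\begin{enumerate}
\item Each line contains exactly $p^2+1$ superspecial points.
\item A point of $\cN_0(k)$ lies on $\cN_L$ for exactly $p^2+1$ lattices $L$ if it is superspecial, and for exactly one otherwise.
\item If $L\neq L'$, then the scheme $\cN_L\cap\cN_{L'}$ is either empty or $\Spec(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Lemma \ref{pencil}(2). For a point that is not superspecial, part (2) is Lemma \ref{generic}. If $M\in\mathcal S_0$, then by Lemma \ref{pencil} the map $L\mapsto FL$ is a bijection from the $L\in\mathcal S_{-1}$ containing $M$ to the $p^2+1$ superspecial lattices of colength one in $M$.

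For (3), suppose that the intersection is nonempty, and let $M$ be a $k$-point of it. Then $M\subset L\cap L'\subsetneq L$, so $M=L\cap L'$. For any $S$-point $(G,\rho)$ of the intersection, the kernel $H$ of $(G_{FL})_S\to G$ is killed by the isogenies to both $G_L$ and $G_{L'}$. It therefore lies in $\ker(G_{FL}\to G_M)_S$. Both groups have order $p$, so they are equal, and $(G,\rho)$ is the constant point $M$.
\end{proof}

\begin{corollary}\label{components}
The map $L\mapsto\cN_L$ is a bijection from $\mathcal S_{-1}$ to the set of irreducible components of $\cN_{0,red}$.
\end{corollary}

\begin{proof}
Proposition \ref{incidence}(2) holds over every algebraically closed extension of $k$, with the same set $\mathcal S_{-1}$. So the lines cover all points of the scheme $\cN_{0,red}$, including its generic points. They are closed and irreducible, and by Proposition \ref{incidence}(3) none contains another.
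\end{proof}

\subsection{Connectedness}

\begin{proposition}\label{connected}
The scheme $\cN_{0,red}$ is connected.
\end{proposition}

\begin{proof}
For a superspecial lattice $A$, exactly one of the lattices $F^nA$, $n\in\Z$, has height $0$ or $-1$. Let $X_A\subset\cN_{0,red}$ be the corresponding point or line. We claim that $X_A$ meets $X_B$ whenever $A$ and $B$ are superspecial and $FA\subset B\subset A$. If $B=A$ or $B=FA$, then $X_A=X_B$. Otherwise $B\subset^1A$, and after applying a power of $F$ we may assume that $A$ has height $-1$ or $0$. In the first case the point $B$ lies on $\cN_A$, and in the second the point $A$ lies on $\cN_{F^{-1}B}$. This proves the claim.

Given $L,L'\in\mathcal S_{-1}$, consider the superspecial lattices $A_j=F^jL+L'$. They satisfy $FA_j\subset A_{j+1}\subset A_j$, with $A_j=F^jL$ for $j\ll0$ and $A_j=L'$ for $j\gg0$. So the $X_{A_j}$ form a connected chain joining $\cN_L$ to $\cN_{L'}$.
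\end{proof}

\subsection{Ekedahl-Oort Stratification}

Two points of $\cN_{red}$ belong to the same Ekedahl-Oort stratum when their groups $G[p]$ are geometrically isomorphic.

\begin{proposition}\label{EO}
There are exactly two Ekedahl-Oort strata in $\cN_{red}$: the superspecial locus and its complement.
\end{proposition}

\begin{proof}
Both loci are nonempty by Proposition \ref{incidence}(1). As $k$ is an arbitrary algebraically closed field, it suffices to classify the modules $M/pM$ with their operators $F$ and $V$. By Lemma \ref{standard}, all superspecial $M$ give the same module, on which $F^2=0$.

Let $M$ be not superspecial, let $P$ and $Q$ be as in Lemma \ref{generic}, and let $x$ generate $M/P$. Since $FP=Q$, the operator $F$ induces bijections
$$M/P\xrightarrow{\ F\ }FM/Q\cong P/VM\xrightarrow{\ F\ }Q/pM,$$
and the same holds with $F$ and $V$ exchanged. As $P/Q=FM/Q\oplus VM/Q$, the vectors $x,Fx,Vx,F^2x$ form a basis of $M/pM$, in which $V^2x=cF^2x$ for some $c\in k^\times$. Multiplying $x$ by a nonzero solution of $\lambda^{p^2}=c\lambda^{1/p^2}$, we may assume that $V^2x=F^2x$. Together with $FV=VF=0$, this determines $F$ and $V$ on the basis. So all such $M$ give the same module, on which $F^2\neq0$.
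\end{proof}

The superspecial stratum is closed and discrete, since each quasi-compact open subset of $\cN_{red}$ meets only finitely many irreducible components.

\section{From Superspecial Lattices to Vertex Lattices}\label{Vertex}

So far, the components of $\cN_{0,red}$ are indexed by $\mathcal S_{-1}$ and the intersection points by $\mathcal S_0$. In this section we translate these labels into those of Theorem A. From now on $p$ is odd.

\subsection{A Quadratic Space}

Let $\V=\ext2\N$, with the $\sigma$-linear operator $\Phi(v\wedge w)=p^{-1}Fv\wedge Fw$. For any standard basis, $e_1\wedge e_2\wedge e_3\wedge e_4$ is fixed by $p^{-2}\ext4F$. We may therefore choose a generator $\omega$ of $\ext4\M$ fixed by this operator. Define a symmetric form on $\V$ by
$$x\wedge y=[x,y]\,\omega.$$
It is $\Q_p$-valued on the space $\V^\Phi$ of $\Phi$-fixed vectors. Write $\Lambda^\vee$ for the dual of a $\Z_p$-lattice $\Lambda\subset\V^\Phi$. (Rescaling $\omega$ by a unit does not affect it.) We call $\Lambda$ a \emph{vertex lattice} if $p\Lambda\subset\Lambda^\vee\subset\Lambda$, and its \emph{type} is then $\dim_{\F_p}\Lambda/\Lambda^\vee$.

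In \cite{Fox}, an element $x\in\V^\Phi$ acts on the isocrystal $\N\times\N^*$ of $\G\times\G^*$ through two maps: contraction with $x$, from $\N^*$ to $\N$, and $v\mapsto[\,\cdot\wedge v,x]$, from $\N$ to $\N^*$. By definition, $\cN_\Lambda$ is the reduced closed subscheme of $\cN_{0,red}$ on which every $x\in\Lambda^\vee$ induces an endomorphism of $G\times G^*$. At a $k$-point $M$, this means that $x$ preserves $M\times M^*$. The matrix entries of the first map are, up to sign, the coordinates of $x$, so it sends $M^*$ into $M$ if and only if $x\in\ext2M$. In that case the second map sends $M$ into $M^*$, because $\ext4M=W\omega$. Hence $\cN_\Lambda$ is the reduced closed subscheme with
\begin{equation}\label{NLambda}
\cN_\Lambda(k)=\{M\in\cN_0(k)\mid\Lambda^\vee\subset\ext2M\}.
\end{equation}
This is the only description of $\cN_\Lambda$ that we use.

Let $L\in\mathcal S_h$ be spanned by the standard basis $e_1,\dots,e_4$, and write $e_{ij}=e_i\wedge e_j$. Then $e_{12}\wedge e_{34}=\epsilon p^h\omega$ with $\epsilon\in\Z_p^\times$. The operator $\Phi$ negates $e_{12}$ and $e_{34}$, exchanges $e_{14}$ with $e_{23}$, and exchanges $pe_{13}$ with $e_{24}$. Fix $u\in\Z_{p^2}^\times$ with $u^\sigma=-u$. The elements of $\V^\Phi$ are then
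$$z=au\,e_{12}+bu^{-1}e_{34}+c\,e_{14}+c^\sigma e_{23}+pd^\sigma e_{13}+d\,e_{24},$$
with $a,b\in\Q_p$ and $c,d\in\Q_{p^2}$, and
\begin{equation}\label{form}
[z,z]=2\epsilon p^h\,(ab+cc^\sigma-p\,dd^\sigma).
\end{equation}
The lattice $\Gamma_L=\V^\Phi\cap\ext2L$ is defined by the integrality of $a,b,c,d$. By \eqref{form}, its dual is defined by the integrality of $p^ha,\ p^hb,\ p^hc,\ p^{h+1}d$. We thus obtain vertex lattices
$$\Lambda_L=\begin{cases}\Gamma_L,&\text{of type 4, if }L\in\mathcal S_{-1},\\ \Gamma_L^\vee,&\text{of type 2, if }L\in\mathcal S_0.\end{cases}$$
In both cases, the $W$-span of $\Lambda_L^\vee$ is
\begin{equation}\label{span}
W\Lambda_L^\vee=p^{-h}\langle e_{12},e_{34},e_{14},e_{23}\rangle+\langle pe_{13},e_{24}\rangle.
\end{equation}

\subsection{Comparison of the Two Index Sets}

\begin{proposition}\label{dictionary}
The map $L\mapsto\Lambda_L$ is a bijection from $\mathcal S_{-1}$ to the vertex lattices of type 4, and from $\mathcal S_0$ to the vertex lattices of type 2. The scheme $\cN_{\Lambda_L}$ is the line $\cN_L$ in the first case, and the point $L$ in the second.
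\end{proposition}

We first record a fact about exterior squares.

\begin{lemma}\label{wedge}
If $P,M\subset\N$ are lattices with $\hgt(P)=\hgt(M)+1$ and $\ext2P\subset\ext2M$, then $P\subset M$.
\end{lemma}

\begin{proof}
Let $p^{n_1},\dots,p^{n_4}$ be the elementary divisors of $P$ relative to $M$. Then $\sum n_i=1$, and $n_i+n_j\geq0$ for $i\neq j$. If, say, $n_1<0$, then $n_3,n_4\geq1$, and so $\sum n_i\geq2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dictionary}]
We begin by computing $\cN_{\Lambda_L}(k)$ from \eqref{NLambda} and \eqref{span}. Let $M\in\cN_0(k)$.

If $L\in\mathcal S_{-1}$, then $W\Lambda_L^\vee=p\ext2L+\ext2(FL)$. This lies in $\ext2M$ when $FL\subset M\subset^1L$. Conversely, if it lies in $\ext2M$, then $FL\subset M$ by Lemma \ref{wedge}, and $M\subset L$ by Lemma \ref{pencil}(1). So $\cN_{\Lambda_L}=\cN_L$.

If $L\in\mathcal S_0$, then $W\Lambda_L^\vee$ lies in $\ext2L$, and contains the exterior squares of $\langle pe_1,e_2,e_3,e_4\rangle$ and $\langle e_1,e_2,pe_3,e_4\rangle$. If it lies in $\ext2M$, then by Lemma \ref{wedge} the lattice $M$ contains the sum $L$ of these two lattices, and so $M=L$. Thus $\cN_{\Lambda_L}$ is the point $L$. In both cases $\Lambda_L$ determines $L$, which proves injectivity.

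Now let $\Lambda$ be a vertex lattice. Put $(\Gamma,h)=(\Lambda,-1)$ if it has type 4, and $(\Gamma,h)=(\Lambda^\vee,0)$ if it has type 2. We must find $L\in\mathcal S_h$ with $\Gamma=\Gamma_L$. In both cases the form $\beta=p^{-h}[\cdot,\cdot]$ is integral on $\Gamma$, and $\Gamma$ has index $p^2$ in its $\beta$-dual. The reduction of $\beta$ modulo $p$ thus has rank at least 4, so it has an isotropic vector outside its radical. By Hensel's lemma, $\Gamma$ contains isotropic vectors $x,y$ with $\beta(x,y)=1$. Hence
$$\Gamma=\Z_px\oplus\Z_py\oplus\Gamma',$$
with $\Gamma'$ orthogonal to $x$ and $y$.

Since $x\wedge x=0$, we can write $x=v\wedge w$. The equation $\Phi x=x$ says that $Fv\wedge Fw=p\,v\wedge w$, so the plane spanned by $v$ and $w$ is $F$-stable. It therefore has a basis $e_1,e_2=Fe_1$ with $F^2e_1=pe_1$. Replacing $e_1$ by $F^ne_1$ multiplies $e_{12}$ by $(-p)^n$, so we may assume that $We_{12}=Wx$. In the same way, $y$ gives $e_3,e_4$ with $We_{34}=Wy$. Because $x\wedge y=p^h\omega$, the $e_i$ form a standard basis, and they span a lattice $L\in\mathcal S_h$.

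By construction $x,y\in\Gamma_L$. An element of $\Gamma'$ has coordinates $a=b=0$, so \eqref{form} gives $cc^\sigma-p\,dd^\sigma\in\Z_p$. When nonzero, the first term has even valuation and the second has odd valuation. It follows that $c$ and $d$ are integral. Thus $\Gamma\subset\Gamma_L$. Both lattices have index $p^2$ in their $\beta$-duals, so they are equal.
\end{proof}

\subsection{Summary of Results}

\begin{proof}[Proof of Theorem A]
Part (1) is Proposition \ref{heights}, part (2) is Proposition \ref{connected}, and part (5) is Proposition \ref{EO}. By Proposition \ref{line} and Corollary \ref{components}, the irreducible components of $\cN_{0,red}$ are the projective lines $\cN_L$ with $L\in\mathcal S_{-1}$. Proposition \ref{incidence} shows that two of them meet in at most one point, that the intersection points are the elements of $\mathcal S_0$, and that both counts in (4) equal $p^2+1$. Proposition \ref{dictionary} identifies these lines and points with the schemes $\cN_\Lambda$ for $\Lambda$ of type 4 and type 2 respectively, which completes (3) and (4).
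\end{proof}

\end{document}
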